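\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\HG}{\mathit{HG}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mbar}{\overline M}
\newcommand{\topic}[1]{\bigskip\noindent$\bullet$ {\bf #1}}
\newenvironment{stmt}[1]{\par\bigskip\noindent{\bf #1.}\itshape}{\par\bigskip}
\newenvironment{defn}[1]{\par\bigskip\noindent{\bf #1.}}{\par\bigskip}
\newenvironment{rmk}[1]{\par\bigskip\noindent{\it #1.}}{\par\bigskip}
\newenvironment{pf}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\bigskip}

\begin{document}

\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip

\begin{center}
{\large\bf Symmetric lattice sums\\[1ex]
and the exact mirror formula for flag manifolds\\[1ex]
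without hyper-Quot-schemes}
\end{center}

\bigskip

\begin{abstract}
Liu, Liu and Yau used localization on a hyper-Quot-scheme to express the mirror principle integral $\int_X\tau^*e^{H\cdot t}\cap\one_d$ of a flag manifold $X$ as a sum over tableaux. Bertram, Ciocan-Fontanine and Kim then found a closed formula for the class $\one_d$ itself. We give a short proof of both results, torus-equivariantly and for all flag types and degrees. The only space of maps it uses is the space of one-pointed stable maps that defines $\one_d$. At a torus-fixed point, the closed formula divided by the Gamma class is a sum of one symmetric function over a coset of a lattice. By symmetry this sum has no poles, and at a pole of the Gamma class two adjacent fixed points give the same coset. These two facts amount to Givental's recursion, which determines $\one_d$. The proof also supplies a factor that is missing from the tableau formula as originally printed.
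\end{abstract}

\noindent{\small MSC 2020: 14N35, 14M15, 55N91, 33C70.}

\setcounter{section}{-1}
\section{Introduction and outline.}

\subsection*{Introduction.}

Let $X=\Fl_{r_1,\ldots,r_I}(\C^n)$ be a flag manifold. The classes $\one_d$ record its genus-zero one-point descendant invariants, and are the coefficients of its fundamental hypergeometric series, or small $J$-function. The main result of Liu, Liu and Yau [L-L-Y: Sec.\ 3.6] writes $\int_X\tau^*e^{H\cdot t}\cap\one_d$ as a sum over tableaux and cosets of symmetric groups. A closed formula for $\one_d$ was obtained soon afterwards in [B-CF-K2: Theorem 1], building on the Grassmannian case [B-CF-K1].

Both proofs compare two compactifications of the space of parametrized rational curves, the graph space and a Quot-type scheme, by mapping them to a linear sigma model. They then need the fixed loci in the Quot-type scheme, the Euler classes of their normal bundles, and a push-forward formula. Such a comparison also underlies the $K$-theoretic work [G-L]. Another proof combines the quasimap computation of Webb [We] with the wall-crossing theorem of [CF-Ki]. Closest to the present article are [G-Y] and [Ya], which work in $K$-theory and use fixed-point recursion. They pass through a twisted theory of an auxiliary toric variety; for general flags this requires an enlarged torus and a vanishing theorem for broken orbits. The recent theorem for flag bundles [CF-Ko] takes the case of flag manifolds as an input.

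We use none of these auxiliary spaces. The restrictions of $\one_d$ to the torus-fixed points are determined by a recursion for their residues, and we check directly that the closed formula satisfies it. A term-by-term check is awkward, since single terms have multiple poles and spurious poles that cancel only in the sum. After division by the Gamma class, however, all the terms at all the fixed points become values of \emph{one} symmetric function $F$. The cancellation is then the divisibility of an alternating function by a Vandermonde product. The recursion says that two sums of values of $F$ run over the same set. Cf.\ Sec.\ 3.1.

This verification is the part of the article that we believe to be new. The recursion is due to Givental [Gi]. Its form for homogeneous spaces, and the degree count that makes it determine $\one_d$, are in Kim [Ki: Sec.\ 3]. The quotients of the $J$-function by the Gamma class at the fixed points are compared by Milanov [Mi], who deduces that central charges have no poles. Thus no novelty is claimed for Sec.\ 2, which is proved in full to keep the article self-contained. For toric targets it is standard to check the recursion by shifting the summation index, cf.\ [Gi] and [Br]. Related uses of Gamma factors occur in the pole cancellation theorem of [A-O] and in the residue formula of [S-B].

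The formula for $\one_d$ is Theorem 3.2.1. The tableau formula, Theorem 3.3.2, follows by sorting its terms. It contains a factor $R_A$ that does not appear in [L-L-Y]. This factor is $1$ for Grassmannians, but it cannot be omitted in general. Cf.\ Remark 3.3.3.

\subsection*{Outline.}

{\small
\begin{quote}
1. Essential background and notations.

2. The poles of $\one_d$ at the torus-fixed points.\\
\hspace*{1.5em}2.1 Matched families of rational functions.\\
\hspace*{1.5em}2.2 The matched family from stable maps.

3. An exact computation of $\int_X\tau^*e^{H\cdot t}\cap\one_d$ from symmetric lattice sums.\\
\hspace*{1.5em}3.1 The matched family from lattice sums.\\
\hspace*{1.5em}3.2 An exact expression of the class $\one_d$.\\
\hspace*{1.5em}3.3 An exact expression of the integral.

4. Remarks on the Hori-Vafa formula.
\end{quote}
}

\section{Essential background and notations.}

This section fixes the notation and lists the standard facts that will be used. Cohomology has rational coefficients and dimensions are complex.

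\topic{The flag manifold and its torus action.}
Let $0=r_0<r_1<\cdots<r_I<r_{I+1}=n$, and let $S_1\subset\cdots\subset S_{I+1}=\C^n$ be the tautological bundles on $X$. Let $T$ be the diagonal torus, with weights $\lambda_1,\ldots,\lambda_n$ on the dual of $\C^n$. All classes are $T$-equivariant; the ordinary ones are obtained by setting $\lambda=0$. Put $H_i=c_1(S_i^\vee)$. These are the pull-backs of the hyperplane classes under the Pl\"ucker embedding $\tau$, and we drop $\tau^*$ from now on.

A curve class is a vector $d\in\Z^I$ with $d_i=\int_dH_i$. We write $d\ge0$ if all $d_i\ge0$, and $d>0$ if moreover $d\ne0$. Put
\[
 |d|=\sum_{i=1}^I d_i,\qquad
 \kappa(d)=\int_dc_1(TX)=\sum_{i=1}^I(r_{i+1}-r_{i-1})\,d_i .
\]
Then $\kappa(d)\ge2|d|$ for $d\ge0$.

A fixed point $p$ is a chain of sets $p_1\subset\cdots\subset p_{I+1}=\{1,\ldots,n\}$ with $\#p_i=r_i$. A class in $H_T^*(X)$ is determined by its restrictions to the fixed points. The weights of $S_i^\vee$ at $p$ are the $\lambda_a$ with $a\in p_i$. The weights of $T_pX$ are
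\[
 w=\lambda_a-\lambda_b,\qquad a\in p_i,\quad b\in p_{i+1}\setminus p_i,\quad 1\le i\le I,
\]
and no two of them are proportional. They correspond bijectively to the irreducible invariant curves through $p$. The curve with tangent weight $w$ is a $\CP^1$ joining $p$ to the fixed point $p'$ obtained by exchanging $a$ and $b$. Its tangent weight at $p'$ is $-w$, and its class $\beta>0$ satisfies
\[
 H|_p-H|_{p'}=w\,\beta,\qquad H=(H_1,\ldots,H_I). \tag{1.1}
\]
We call $(w,p',\beta)$ an \emph{edge} at $p$.

\topic{The class $\one_d$.}
For $d>0$ let $\ev:\Mbar_{0,1}(X,d)\to X$ be the evaluation map, and let $\psi$ be the cotangent class at the marked point. Then
\[
 \one_d=\ev_*\frac1{z(z-\psi)}\ \in\ H_T^*(X)[[1/z]],\qquad z=-\alpha. \tag{1.2}
\]
This is the class of [L-L-Y: Sec.\ 1], where the denominator is written $e_{\C^\times}(F_0/M_d)$. As in that article, the sign of $\alpha$ is the one for which $\CP^{n-1}$ has $\one_d=\prod_{l=1}^d(H-l\alpha)^{-n}$ at $\lambda=0$. Put $\one_0=1$, and $\one_d=0$ if $d\not\ge0$. We write $J_{p,d}(\lambda,z)$ for the restriction of $\one_d$ to $p$.

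\topic{Localization on the space of stable maps.}
The stack $\Mbar_{0,1}(X,d)$ is smooth, and $\ev$ is a locally trivial fibration because $X$ is homogeneous. So the usual description of the torus action applies to its fibers.

\begin{stmt}{Fact 1.1 [localization]}
{\rm ([Ko], [F-P], [G-P].)} Let $d>0$ and $M_p(d)=\ev^{-1}(p)$.
\begin{itemize}
\item[\rm(1)] $M_p(d)$ is a smooth proper Deligne-Mumford stack of dimension $\kappa(d)-2$. In equivariant $K$-theory its tangent space at a stable map $\varphi:(C,o)\to(X,p)$ is
\[
 H^0(C,\varphi^*TX(-o))+\mathrm{Def}(C,o)-\mathrm{Aut}(C,o).
\]
The last two terms are the infinitesimal deformations and automorphisms of the pointed curve.
\item[\rm(2)] A stable map is $T$-fixed exactly when its nodes, marked point and contracted components map to fixed points, and every other component is a cover $\zeta\mapsto\zeta^k$ of an invariant curve, with $\zeta=0,\infty$ over the two fixed points. The components $Z$ of the fixed locus are obtained by varying the contracted subcurves in their moduli spaces $\Mbar_{0,m}$.
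\item[\rm(3)] If $e(N_Z)$ is the Euler class of the normal bundle of $Z$ in $M_p(d)$, then
\[
 J_{p,d}=\int_{M_p(d)}\frac1{z(z-\psi)}=\sum_Z\int_Z\frac1{z(z-\psi)\,e(N_Z)} .
\]
In particular $J_{p,d}$ is a rational function of $(\lambda,z)$, homogeneous of degree $-\kappa(d)$.
\end{itemize}
\end{stmt}

\noindent
As usual, it is a finite cover of $T$ that acts on $C$, so weights may be fractional. We also use that a torus-equivariant vector bundle on $\CP^1$ is a direct sum of equivariant line bundles [Ku].

\topic{The hypergeometric terms.}
For $m\in\Z$ put
\[
 [v]_m=\prod_{l=1}^m(v+lz)\quad(m\ge0),\qquad\qquad
 [v]_m=\prod_{l=m+1}^0(v+lz)^{-1}\quad(m<0).
\]
At $z=1$ this is $\Gamma(1+v+m)/\Gamma(1+v)$. Cancelling common factors gives
\[
 [v]_m\,[-v]_{-m}=(-1)^m\,\frac{v+mz}{v}. \tag{1.3}
\]

An \emph{array} is a collection $x=(x_{i,c})$ with $1\le i\le I+1$ and $1\le c\le r_i$. Let $\Sigma(x)$ be the vector of the sums of its first $I$ rows. Let $\Lambda$ be the lattice of integer arrays whose last row is zero. For $D\in\Lambda$ and $d\in\Z^I$ define
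\[
 h_D(x)=\prod_{i=1}^I
 \frac{\displaystyle\prod_{c\ne c'}\,[x_{i,c}-x_{i,c'}]_{D_{i,c}-D_{i,c'}}}
      {\displaystyle\prod_{c,\,c'}\,[x_{i,c}-x_{i+1,c'}]_{D_{i,c}-D_{i+1,c'}}}\,,
 \qquad
 B_d(x)=\sum_{\substack{D\in\Lambda,\ D\ge0\\ \Sigma(D)=d}}h_D(x). \tag{1.4}
\]
The rational function $B_d$ is symmetric in each row. It is homogeneous in $(x,z)$ of degree $-\sum_i(r_{i+1}d_i-r_id_{i+1})=-\kappa(d)$, where $d_{I+1}=0$.

For a fixed point $p$, let $x(p)$ be an array whose last row is $(\lambda_1,\ldots,\lambda_n)$ and whose $i$-th row, for $i\le I$, lists the $\lambda_a$ with $a\in p_i$ in any order. Thus $\Sigma(x(p))=H|_p$.

\section{The poles of $\one_d$ at the torus-fixed points.}

In this section we single out three properties that characterize the functions $J_{p,d}$.

\subsection{Matched families of rational functions.}

Fix complex values of $\lambda_1,\ldots,\lambda_n$ that are algebraically independent over $\Q$. A rational function $\phi(\lambda,z)$ over $\Q$, homogeneous of degree $-\kappa$, is then determined by the function of one variable
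\[
 s\ \longmapsto\ \phi(s\lambda,1)=s^{-\kappa}\,\phi(\lambda,1/s). \tag{2.1}
\]
The Gamma class at $p$ is
\[
 \Gamma_p(s)=\prod_w\Gamma(1+sw),
\]
where $w$ runs over the weights of $T_pX$. It has no zeros. Its poles are the points $s=-k/w$ with $k\ge1$. They are simple, since no two weights have a rational ratio.

\begin{defn}{Definition 2.1.1 [matched family]}
Let $f_{p,d}(s)$ be rational functions, indexed by the fixed points $p$ and by $d\in\Z^I$, with $f_{p,0}=1$ and with $f_{p,d}=0$ for $d\not\ge0$. Put $g_{p,d}=f_{p,d}/\Gamma_p$. The family is \emph{matched} if, for all $p$ and all $d>0$,
\begin{itemize}
\item[(M1)] $f_{p,d}(s)\to0$ as $s\to\infty$;
\item[(M2)] $g_{p,d}$ is an entire function;
\item[(M3)] $g_{p,d}(-k/w)=g_{p',\,d-k\beta}(-k/w)$ for every edge $(w,p',\beta)$ at $p$ and every $k\ge1$.
\end{itemize}
\end{defn}

\begin{stmt}{Lemma 2.1.2 [uniqueness]}
There is at most one matched family.
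\end{stmt}

\begin{pf}
We use induction on $|d|$ for $d>0$. Let $\delta$ be the difference of the $(p,d)$-members of two matched families. By (M2), (M3) and induction, $\delta/\Gamma_p$ is entire and vanishes at every pole of $\Gamma_p$. These poles are simple, so $\delta$ is entire. By (M1) it is zero.
\end{pf}

\subsection{The matched family from stable maps.}

\begin{stmt}{Proposition 2.2.1 [recursion in Gamma form]}
{\rm (Cf.\ [Gi], [Ki], [Mi].)}
The functions $f_{p,d}(s)=J_{p,d}(s\lambda,1)$ form a matched family.
\end{stmt}

\begin{pf}
Let $d>0$. There are two kinds of components $Z$ in Fact 1.1 (3).

\medskip\noindent
{\it Case $(a)$: the marked point lies on a contracted component.}
Suppose that the maximal connected contracted subcurve containing $o$ meets the rest of $C$ in $m$ points. Each of these leads to a subtree of nonzero degree, so $m\le|d|$. On $Z$ the class $\psi$ has weight zero and comes from $\Mbar_{0,m+1}$, so $\psi^{m-1}=0$. Hence $Z$ contributes a polynomial in $1/z$ of degree at most $|d|$.

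\medskip\noindent
{\it Case $(b)$: the marked point lies on a $k$-fold cover $C_0$ of an edge $(w,p',\beta)$.}
Let $\nu\in C_0$ be the point over $p'$, and put $u=-w/k$. Both $T_o^*C_0$ and $T_\nu C_0$ have weight $u$; in particular $\psi=u$ on $Z$.

Split $\varphi^*TX|_{C_0}$ into equivariant line bundles. Their degrees $n_j$ are non-negative, since $TX$ is globally generated. Their weights $w_j$ at $o$ and $w_j'$ at $\nu$ are the weights of $T_pX$ and of $T_{p'}X$, and
\[
 w_j'=w_j+n_ju. \tag{2.2}
\]
The weights of $U=H^0(C_0,\varphi^*TX(-o))$ are $w_j+lu$ with $1\le l\le n_j$. Such a weight is zero only if $w_j=w$ and $l=k$. This does occur, because $w_j=w$ forces $w'_j=-w$ and $n_j=2k$. Let $E$ be the product of the nonzero weights of $U$.

If $d=k\beta$, then $C=C_0$ and $\mathrm{Aut}(C,o)$ has weights $0$ and $u$. So $Z$ is a point with automorphism group $\Z/k$, and $e(N_Z)=E/u$.

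Otherwise $C=C_0\cup_\nu C'$, where $(C',\nu)$ varies in an arbitrary fixed component $Z'$ of $M_{p'}(d-k\beta)$. The map $Z\to Z'$ has degree $1/k$, because of the deck transformations of $C_0$. The sections of $\varphi^*TX(-o)$ on $C$ are an extension of $U$ by $H^0(C',\varphi^*TX(-\nu))$. Compared with $(C',\nu)$, the curve $(C,o)$ has one more deformation, the smoothing $T_\nu C_0\otimes T_\nu C'$ of the node. It also has one more automorphism, of weight zero. By Fact 1.1 (1),
\[
 e(N_Z)=E\,(u-\psi')\,e(N_{Z'}),
\]
where $\psi'$ is the cotangent class of $C'$ at $\nu$. The weight of $\psi'$ is zero or a negative multiple of a weight of $T_{p'}X$. It differs from $u$, since the only weight of $T_{p'}X$ proportional to $w$ is $-w$. So Fact 1.1 (3) at $p'$ can be evaluated at $z=u$, and the sum of $\int_Z1/e(N_Z)$ over all $Z'$ is
\[
 \frac{u}{kE}\,J_{p',\,d-k\beta}(\lambda,u).
\]
This expression is also correct for $d=k\beta$.

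\medskip
Adding the two cases, we obtain
\[
 J_{p,d}(\lambda,z)=P(1/z)+\sum_{(w,p',\beta)}\ \sum_{k\ge1}\
 \frac{u\,J_{p',\,d-k\beta}(\lambda,u)}{z\,(w+kz)\,E}\,, \tag{2.3}
\]
where $P$ is a polynomial over $\Q(\lambda)$ of degree at most $|d|$, the sum is finite, and $u$ and $E$ depend on the edge and on $k$.

By (2.3), $z^{|d|}J_{p,d}$ is regular at $z=0$. By (2.1), $f_{p,d}=O(s^{|d|-\kappa(d)})$ as $s\to\infty$, which proves (M1).

Since $\int_{M_p(d)}\psi^m=0$ for $m<\kappa(d)-2$, we have $J_{p,d}=O(z^{-\kappa(d)})$ as $z\to\infty$. So $f_{p,d}$ is regular at $s=0$. By (2.3), its poles are simple and lie among those of $\Gamma_p$. This proves (M2).

Finally, fix an edge and $k\ge1$, and let $s\to s_0=-k/w$, so that $su\to1$. Put $(s\lambda,1)$ for $(\lambda,z)$ in (2.3). The factor $w+kz$ becomes $sw+k$, which takes the place of the factor left out of $E$. Hence
\[
 f_{p,d}(s)\,\prod_j\prod_{l=1}^{n_j}(sw_j+l)\ \longrightarrow\ f_{p',\,d-k\beta}(s_0).
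\]
The left side equals $g_{p,d}(s)\prod_j\Gamma(1+sw_j+n_j)$. By (2.2), this product of Gamma functions tends to $\Gamma_{p'}(s_0)$. That number is finite, because no $w'_j$ is a positive multiple of $w$. Dividing by it gives (M3).
\end{pf}

\section{An exact computation of $\int_X\tau^*e^{H\cdot t}\cap\one_d$ from symmetric lattice sums.}

We now show that the sums $B_d$ of (1.4) also give a matched family, and then read off the two exact formulas.

\subsection{The matched family from lattice sums.}

Consider the meromorphic function on complex arrays
\[
 F(x)=\prod_{i=1}^I\frac{\prod_{c\ne c'}\Gamma(1+x_{i,c}-x_{i,c'})}
 {\prod_{c,\,c'}\Gamma(1+x_{i,c}-x_{i+1,c'})}\,.
\]
It is symmetric in each row, and
\[
 h_D(x)\big|_{z=1}=\frac{F(x+D)}{F(x)}\,,\qquad\quad
 F(s\,x(p))=\frac1{\Gamma_p(s)}\,. \tag{3.1}
\]
For the second identity, note that the $i$-th numerator cancels the factors of the $i$-th denominator indexed by two distinct elements of $p_i$. Apart from factors $\Gamma(1)=1$, what remains is indexed by $a\in p_i$ and $b\in p_{i+1}\setminus p_i$.

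\begin{stmt}{Lemma 3.1.1 [symmetric sums have no poles]}
Let $Y$ be a finite set of complex arrays lying in one coset of $\Lambda$. Suppose that $Y$ is closed under exchanging two entries of a row $i\le I$ whenever they differ by an integer. Then
\[
 \Phi_Y(\xi)=\sum_{\eta\in Y}F(\eta+\xi)
\]
is holomorphic near the array $\xi=0$.
\end{stmt}

\begin{pf}
Call two positions in the same row $i\le I$ equivalent if the entries of $\eta\in Y$ in those positions differ by an integer. This does not depend on $\eta$. Let $\Pi(\xi)$ be the product of $\xi_{i,c}-\xi_{i,c'}$ over all equivalent pairs with $c<c'$.

The function $1/\Gamma$ is entire, and $\Gamma(1+v)\Gamma(1-v)=\pi v/\sin\pi v$ has only simple poles, all at integers. So $\Pi\,\Phi_Y$ is holomorphic near $0$. Exchanging two equivalent positions preserves $F$ and $Y$, hence $\Phi_Y$, and changes the sign of $\Pi$. Therefore $\Pi\,\Phi_Y$ vanishes on each hyperplane on which $\Pi$ does, and so is divisible by $\Pi$.
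\end{pf}

\begin{stmt}{Proposition 3.1.2 [the hypergeometric family is matched]}
The functions $f_{p,d}(s)=B_d(s\,x(p))|_{z=1}$ form a matched family.
\end{stmt}

\begin{pf}
Clearly $f_{p,0}=1$, and $f_{p,d}=0$ for $d\not\ge0$. Label the positions in the $i$-th row of $x(p)$ by the elements of $p_i$. For $D\in\Lambda$, the factors of $h_D(x(p))$ with argument zero are $1/[0]_m$, where $m=D_{i,a}-D_{i+1,a}$ and $a\in p_i$. Such a factor is $1/(m!\,z^m)$ if $m\ge0$, and is $0$ if $m<0$. All other factors are finite and nonzero at $z=0$. Thus
\[
 h_D(x(p))=0\quad\text{unless}\quad D_{i,a}\ge D_{i+1,a}\ \text{ for all $i\le I$ and $a\in p_i$}. \tag{3.2}
\]
Since the last row of $D$ is zero, these inequalities force $D\ge0$. When they hold and $\Sigma(D)=d$, the pole of $h_D(x(p))$ at $z=0$ has order $\sum_i\sum_{a\in p_i}(D_{i,a}-D_{i+1,a})\le|d|$. By (2.1), $f_{p,d}=O(s^{|d|-\kappa(d)})$ as $s\to\infty$, which proves (M1).

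Now let $d\in\Z^I$ and $s_0\in\C$ be arbitrary. For a large number $\rho$, put
\[
 Y=\bigl\{\,\eta\in s_0\,x(p)+\Lambda\ :\ \Sigma(\eta)=s_0H|_p+d,\ \ |\eta_{i,c}|\le\rho\ \text{ for all }i,c\,\bigr\}. \tag{3.3}
\]
This set satisfies the hypothesis of Lemma 3.1.1. It consists of arrays $s_0\,x(p)+D$ with $\Sigma(D)=d$. All such $D\ge0$ occur once $\rho$ is large, and the other $D$ have $h_D(x(p))=0$ by (3.2). So (3.1) gives, for $s\ne s_0$ near $s_0$,
\[
 g_{p,d}(s)=\sum_DF(s\,x(p)+D)=\Phi_Y\bigl((s-s_0)\,x(p)\bigr).
\]
By Lemma 3.1.1, $g_{p,d}$ is holomorphic at $s_0$, which proves (M2). Moreover,
\[
 g_{p,d}(s_0)=\Phi_Y(0). \tag{3.4}
\]

Finally, let $s_0=-k/w$ for an edge $(w,p',\beta)$ with $w=\lambda_a-\lambda_b$. Choose $x(p')$ to be $x(p)$ with $\lambda_a$ and $\lambda_b$ exchanged in the first $I$ rows. Since $s_0w=-k$ is an integer, and by (1.1),
\[
 s_0\,x(p)+\Lambda=s_0\,x(p')+\Lambda,\qquad\quad
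 s_0H|_p+d=s_0H|_{p'}+(d-k\beta).
\]
So $(p,d)$ and $(p',d-k\beta)$, with a common large $\rho$, define the same set $Y$ in (3.3). Now (3.4) gives (M3).
\end{pf}

\begin{rmk}{Example 3.1.3 $[\,\CP^1\,]$}
Here $g_{p,d}=1/(\Gamma(1+d)\,\Gamma(1+d+sw))$, and both sides of (M3) equal $1/(\Gamma(1+d)\,\Gamma(1+d-k))$. This is the classical equality of the modified Bessel functions of orders $k$ and $-k$.
\end{rmk}

\subsection{An exact expression of the class $\one_d$.}

We first note that $B_d$ defines a cohomology class. Apply Lemma 3.1.1 to the index set $Y$ of the sum (1.4). Since $F(0)=1$, the function $B_d|_{z=1}=\Phi_Y/F$ is holomorphic near $x=0$. By homogeneity, $B_d$ is then a power series in $1/z$ whose coefficients are polynomials, symmetric in each row. We may therefore take the $i$-th row of $x$ to be the Chern roots of $S_i^\vee$. The restriction of the resulting class to $p$ is the expansion of $B_d(x(p))$ at $z=\infty$.

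\begin{stmt}{Theorem 3.2.1 [the class $\one_d$]}
{\rm (Cf.\ [B-CF-K2: Theorem 1].)}
Let $x_{i,1},\ldots,x_{i,r_i}$ be the equivariant Chern roots of $S_i^\vee$. Then, for every flag manifold $X$ and every degree $d$,
\[
 \one_d=B_d(x)\qquad\text{in }\ H_T^*(X)[[1/z]].
\]
\end{stmt}

\begin{pf}
By Proposition 2.2.1, Proposition 3.1.2 and Lemma 2.1.2, the two sides have the same restriction to every fixed point.
\end{pf}

\subsection{An exact expression of the integral.}

\begin{defn}{Definition 3.3.1 [tableaux and coset sums]}
A \emph{tableau of degree $d$} is an array $A\in\Lambda$ with $\Sigma(A)=d$ such that
\[
 0\le A_{i,1}\le\cdots\le A_{i,r_i}\quad\text{and}\quad A_{i,c}\ge A_{i+1,c}
 \qquad(1\le i\le I,\ 1\le c\le r_i).
\]
For each $i\le I$ take variables $y_{i,1},\ldots,y_{i,r_{i+1}}$, and put $y_{I+1,c}=-\lambda_c$. Divide the variables of level $i\le I$ into \emph{blocks}: the first $r_i$ are grouped by the value of $A_{i,c}$, and the remaining $r_{i+1}-r_i$ form the last block.

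The operator $\mathsf S_i$ acts on functions symmetric in each block of level $i$. It first sums over the cosets of the block-preserving subgroup in the symmetric group of $y_{i,1},\ldots,y_{i,r_{i+1}}$. It then substitutes $y_{i+1,c}$ for $y_{i,c}$, for $1\le c\le r_{i+1}$; both lists stand for the Chern roots of $S_{i+1}$.
\end{defn}

To a tableau $A$ we attach five products, in each of which $i$ runs from $1$ to $I$. The first three compare adjacent levels, with $c\le r_i$ and $c'\le r_{i+1}$; a product over an empty range of $l$ is $1$.
\begin{align*}
 N_A&=\prod_{i,c,c'}\ \prod_{l=1}^{A_{i,c}-A_{i+1,c'}}(y_{i+1,c'}-y_{i,c}-l\alpha),\\
 \Omega_A&=\prod_{i,c,c'\,:\ A_{i,c}<A_{i+1,c'}}(y_{i+1,c'}-y_{i,c}),\\
 R_A&=\prod_{i,c,c'}\ \prod_{l=1}^{A_{i+1,c'}-A_{i,c}-1}(y_{i+1,c'}-y_{i,c}+l\alpha).
\end{align*}
The last two run over pairs $c<c'$ that lie in different blocks of the same level.
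\begin{align*}
 W_A&=\prod_i\ \prod_{\substack{c<c'\le r_i\\ \text{different blocks}}}
 (-1)^{A_{i,c'}-A_{i,c}-1}\bigl(y_{i,c}-y_{i,c'}-(A_{i,c'}-A_{i,c})\,\alpha\bigr),\\
 V_A&=\prod_i\ \prod_{\substack{c<c'\le r_{i+1}\\ \text{different blocks}}}(y_{i,c'}-y_{i,c}).
\end{align*}

\begin{stmt}{Theorem 3.3.2 [exact mirror formula]}
{\rm (Cf.\ [L-L-Y: Sec.\ 3.6].)}
For every flag manifold $X$ and every $d\ge0$,
\[
 \int_Xe^{H\cdot t}\cap\one_d\ =\ \sum_A\ \mathsf S_I\cdots\mathsf S_1
 \left(e^{-\sum_{i=1}^I t_i\,(y_{i,1}+\cdots+y_{i,r_i})}\
 \frac{W_A\,\Omega_A\,R_A}{N_A\,V_A}\right),
\]
where $A$ runs over the tableaux of degree $d$. The identity is $T$-equivariant. As a series in $t$ and $1/\alpha$, each side has coefficients polynomial in $\lambda$, and setting $\lambda=0$ gives the ordinary integral.
\end{stmt}

\begin{pf}
The left side has polynomial coefficients by its definition. By Theorem 3.2.1 and localization on $X$, it equals
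\[
 \sum_{(p,D)}\frac{e^{H|_p\cdot t}\,h_D(x(p))}{e(T_pX)}\,, \tag{3.5}
\]
where the $i$-th row of $D$ is regarded as a function $p_i\to\Z_{\ge0}$ with sum $d_i$. Let $A$ be obtained by sorting each row of $D$ into non-decreasing order. If the term of $(p,D)$ is nonzero, then by (3.2) row $i+1$ has at least $c$ entries that are $\le A_{i,c}$. So $A_{i+1,c}\le A_{i,c}$, and $A$ is a tableau.

Fix a tableau $A$. A term of $\mathsf S_I\cdots\mathsf S_1$ is given by choosing, for $i=I,\ldots,1$ in turn, a distribution of the elements of $p_{i+1}$ among the blocks of level $i$. The elements outside the last block form $p_i$, and $D_{i,a}$ is the value of $A$ on the block containing $a$. Thus the terms correspond bijectively to the pairs $(p,D)$ that sort to $A$. In the term of $(p,D)$, the variables of a block take the values $-\lambda_a$ for the elements $a$ placed in it.

It remains to compare factors, with $x=-y$ and $z=-\alpha$. The exponentials agree. For $v=y_{i+1,c'}-y_{i,c}$ and $m=A_{i,c}-A_{i+1,c'}$ we have
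\[
 \frac1{[v]_m}=\prod_{l=1}^m(v-l\alpha)^{-1}\quad(m\ge0),\qquad\quad
 \frac1{[v]_m}=v\prod_{l=1}^{-m-1}(v+l\alpha)\quad(m<0).
\]
So the denominators in (1.4) contribute $\Omega_AR_A/N_A$. In the numerators, take $c<c'\le r_i$ and $m=A_{i,c'}-A_{i,c}$. By (1.3), the two factors of this pair have product $1$ if $m=0$, and
\[
 (-1)^{m-1}\,\frac{y_{i,c}-y_{i,c'}-m\alpha}{y_{i,c'}-y_{i,c}}\qquad\text{if }m>0 .
\]
This accounts for $W_A$ and for the factors of $V_A$ with $c'\le r_i$. The other factors of $V_A$ have $c\le r_i<c'$, and their product is $e(T_pX)$. Hence the right side of the theorem equals (3.5).
\end{pf}

\begin{rmk}{Remark 3.3.3 $[\,$comparison with the printed formula$\,]$}
In [L-L-Y], the distinct entries of row $i$ of $A$ are written $a_{i,j}$, their multiplicities $m_{i,j}$, and the variables of the $j$-th block $y_{i,j;k}$. The Chern roots $q_{i+1,j;k'}$ used there are the $y_{i+1,c'}$ with $A_{i+1,c'}>a_{i,j}$, and $\zeta$ is our $t$. The four products that follow the exponential in the final formula of [L-L-Y: Sec.\ 3.6] are then, in order,
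\[
 N_A^{-1},\qquad W_A,\qquad \Omega_A,\qquad V_A^{-1}.
\]
Here we read the index range of the first product as listing each pair of blocks with $a_{i,j}>a_{i+1,j'}$ once.

The factor $R_A$ is absent there. It is the Euler class of the first direct images of the graded pieces of $\mathcal Hom(\mathcal E_i,\mathcal E_{i+1})$, which are left out in [L-L-Y: Sec.\ 3.5]. It equals $1$ when $I=1$, but it is needed in general. Take $X=\Fl_{1,2}(\C^3)$ and $d=(0,2)$. The only tableau has first two rows $(0)$ and $(0,2)$, and $R_A=y_{2,2}-y_{1,1}+\alpha$. Theorem 3.2.1 gives
\[
 \one_d=\frac1{2\alpha^2(\theta-\alpha)(\theta-2\alpha)},\qquad
 \theta=c_1\bigl(\mathcal Hom(S_2/S_1,\,S_3/S_2)\bigr).
\]
So the ordinary integral is nonzero. With $\deg\alpha=1$ and $\deg t_i=-1$, it is homogeneous of degree $-\dim X-\kappa(d)=-7$. Without $R_A$, the right side of Theorem 3.3.2 would be homogeneous of degree $-8$.
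\end{rmk}

\section{Remarks on the Hori-Vafa formula.}

Theorem 3.2.1 gives the series $\HG[\one]^X(t)=e^{H\cdot t/z}\sum_de^{d\cdot t}\,\one_d$ explicitly for every flag manifold. This is the generalization of the Hori-Vafa formula found in [B-CF-K2]. For completeness we recover the Grassmannian statement, which is due to [B-CF-K1] and appears in [L-L-Y: Sec.\ 4].

\begin{stmt}{Corollary 4.1 [Hori-Vafa formula]}
Let $X=\Gr_r(\C^n)$ and $\lambda=0$, and let $x_1,\ldots,x_r$ be the Chern roots of $S_1^\vee$. Let
\[
 \mathcal P(t_1,\ldots,t_r)=\prod_{c=1}^r\ \sum_{m\ge0}\frac{e^{(x_c/z+m)\,t_c}}{([x_c]_m)^n}
\]
be the product of $r$ copies of the series of $\CP^{n-1}$. Then
\[
 \HG[\one]^X(t)=e^{-(r-1)\pi\sqrt{-1}\,H/z}\,
 \left.\left(\prod_{c<c'}\frac{z\,\partial_{t_c}-z\,\partial_{t_{c'}}}{x_c-x_{c'}}\right)\mathcal P\
 \right|_{\,t_1=\cdots=t_r=t+(r-1)\pi\sqrt{-1}}\ .
\]
\end{stmt}

\begin{pf}
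For $I=1$, identity (1.3) gives
\[
 h_D=(-1)^{(r-1)d}\,\prod_{c<c'}\frac{x_c-x_{c'}+(D_c-D_{c'})z}{x_c-x_{c'}}\ \prod_{c=1}^r\frac1{([x_c]_{D_c})^n}\,.
\]
The operator $z\,\partial_{t_c}$ multiplies the term of $\mathcal P$ indexed by $D$ by $x_c+D_cz$. The shift of the $t_c$ multiplies that term by $(-1)^{(r-1)d}\,e^{(r-1)\pi\sqrt{-1}\,H/z}$. Now sum over $D$ and apply Theorem 3.2.1.
\end{pf}

\end{document}
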